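\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\title{Uniqueness for nonlinear Fokker--Planck equations, one frequency at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of the Barbu--R\"ockner uniqueness theorem for bounded integrable distributional solutions to nonlinear Fokker--Planck equations. It uses one scalar differential inequality for each Fourier mode, followed by Plancherel's identity. Linearized uniqueness and weak uniqueness for the associated McKean--Vlasov SDE follow from the same estimate.\smallskip\\
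{\bf Mathematics Subject Classification (2020):} 35Q84, 35A02, 60H10.\\
{\bf Keywords:} Fokker--Planck equation, distributional solution, Fourier transform.
\end{abstract}

\section{Introduction}

This note is concerned with the Cauchy problem
\begin{equation}\label{FP}
\begin{aligned}
&u_t-\Delta\beta(u)+\Div(b(x,u)u)=0\quad\text{in }Q=(0,T)\times\Rd,\\
&u(0,\cdot)=u_0,
\end{aligned}
\end{equation}
where $d\ge1$ and $0<T<\infty$. The hypotheses are those of Barbu and R\"ockner~\cite{BR}:
\begin{itemize}
\item[(i)] {\it $\beta\in C^1(\R)$, $\beta(0)=0$ and, for some $\gamma_0>0$,}
\[
(\beta(r_1)-\beta(r_2))(r_1-r_2)\ge\gamma_0|r_1-r_2|^2,\quad\forall r_1,r_2\in\R.
\]
\item[(ii)] {\it $b:\Rd\times\R\to\Rd$ is bounded and continuous, is of class $C^1$ in its second variable, and}
\[
C_M:=\sup\{|b_r(x,r)|;\ x\in\Rd,\ |r|\le M\}<\infty,\quad\forall M>0.
\]
\end{itemize}
A map $u:[0,T]\to L^1(\Rd)$ is {\it narrowly continuous} if $t\mapsto\int u(t,x)\psi(x)dx$ is continuous for every bounded continuous $\psi$. As in \cite{BR}, such a map is called a {\it distributional solution} to \eqref{FP} if $u(0)=u_0$ and
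\begin{equation}\label{weak}
\int_Q\big(u\varphi_t+\beta(u)\Delta\varphi+u\,b(x,u)\cdot\nabla\varphi\big)dx\,dt=0,\quad\forall\varphi\in C_0^\infty(Q).
\end{equation}
The main theorem of \cite{BR} asserts that there is at most one such solution in $L^1(Q)\cap L^\infty(Q)$. Our purpose is to give a short proof of this. Existence, for which see \cite{BR20}, will not be discussed.

The earlier proofs estimate a negative Sobolev norm of the difference $z$ of two solutions. For $b\equiv0$, Brezis and Crandall \cite{BC} study $\langle(\varepsilon-\Delta)^{-1}z,z\rangle_2$ as $\varepsilon\to0$. Combined with mollification, their method is used for linear equations in \cite{BeR}, for degenerate equations with drift in \cite{BR23}, and for non-diagonal diffusions in \cite{BLR}. The proof in \cite{BR} takes $\varepsilon=1$ and justifies the computation by showing that $z\in L^2(0,T;H^1)$, by means of two auxiliary nonlinear problems and the argument of \cite{BC}. That step can be replaced by the Lions--Magenes chain rule for the triple $L^2\subset H^{-1}\subset H^{-2}$ (compare the $H^{-1}$ duality estimate on the torus in \cite{BMM}). Besides this chain rule, one then still has to identify the initial value in $H^{-1}$, to bound the error caused by inverting $I-\Delta$ instead of $-\Delta$, and to apply Gronwall's lemma.

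The proof below rests on the same classical monotonicity, but no negative norm is ever formed. For a fixed frequency $\xi$, the Fourier transform $\wh z(t,\xi)$ solves a scalar differential equation, and narrow continuity directly supplies its initial value. We integrate in time first, and discard the energy $|\wh z(T,\xi)|^2/|\xi|^2$ by its sign {\it before} integrating in $\xi$. So we never need to know that the total energy is finite, continuous or differentiable, and what remains involves only $L^2$ scalar products. This order of operations is the contribution of the note. It removes the Sobolev spaces, the resolvents, the mollifiers and the vector-valued calculus from the proof.

\medskip\noindent{\bf Notation.} We write $L^p=L^p(\Rd)$, with norm $|\cdot|_p$, and $\langle\cdot,\cdot\rangle_2$ for the scalar product of $L^2$. We set $b^*(x,r)=b(x,r)r$ and $b_r=\partial b/\partial r$. The Fourier transform acts on the space variable only, and componentwise on vector fields:
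\[
\wh f(t,\xi)=(2\pi)^{-d/2}\int_\Rd e^{-i\xi\cdot x}f(t,x)dx.
\]

\section{The main result}

The following is Theorem 2.1 of \cite{BR}.

\begin{theorem}\label{main}
Assume {\rm(i)--(ii)} and let $u_0\in L^1\cap L^\infty$. If $u_1,u_2\in L^1(Q)\cap L^\infty(Q)$ are distributional solutions to \eqref{FP}, then $u_1(t)=u_2(t)$ for all $t\in[0,T]$.
\end{theorem}

\noindent{\bf Proof.} The functions
\[
z=u_1-u_2,\qquad w=\beta(u_1)-\beta(u_2),\qquad g=b^*(x,u_1)-b^*(x,u_2)
\]
satisfy
\begin{equation}\label{diff}
z_t-\Delta w+\Div g=0\ \text{ in }\mathcal D'(Q),\qquad z(0)=0.
\end{equation}
Let $M$ be a bound for $|u_1|$ and $|u_2|$. For $|r|\le M$, both $\beta'(r)$ and $b^*_r=b+rb_r$ are bounded by some constant $L$, uniformly in $x$. Together with (i), this gives
\begin{equation}\label{point}
|w|\le L|z|,\qquad|g|\le L|z|,\qquad wz\ge\gamma_0z^2,\quad\text{a.e. in }Q.
\end{equation}
In particular, $z,w,|g|\in L^1(Q)\cap L^\infty(Q)\subset L^2(Q)$. We shall use the following estimate.

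\begin{claim}\label{claim}
Let $z,w:Q\to\R$ and $g:Q\to\Rd$ be integrable and square integrable. If $z$ is narrowly continuous on $[0,T]$ and \eqref{diff} holds, then
\begin{equation}\label{key}
2\lambda\int_0^Te^{-\lambda t}\langle w(t),z(t)\rangle_2\,dt\le\int_0^Te^{-\lambda t}|g(t)|_2^2\,dt,\quad\forall\lambda>0.
\end{equation}
\end{claim}

Inserting \eqref{point} into \eqref{key}, we find
\begin{equation}\label{end}
(2\lambda\gamma_0-L^2)\int_0^Te^{-\lambda t}|z(t)|_2^2\,dt\le0.
\end{equation}
For $\lambda>L^2/(2\gamma_0)$ this forces $z(t)=0$ for a.e.\ $t$, and hence for every $t$, by narrow continuity.

\medskip\noindent{\bf Proof of Claim \ref{claim}.} Fix $\xi\ne0$. Test \eqref{diff} with $\theta(t)\chi(x/n)e^{-i\xi\cdot x}$, where $\theta\in C_0^\infty(0,T)$, $\chi\in C_0^\infty(\Rd)$ and $\chi=1$ near the origin. Since $z,w,g$ are integrable, dominated convergence gives, as $n\to\infty$,
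\begin{equation}\label{ode}
\frac d{dt}\,\wh z(t,\xi)=-|\xi|^2\,\wh w(t,\xi)-i\xi\cdot\wh g(t,\xi)\quad\text{in }\mathcal D'(0,T).
\end{equation}
The right-hand side is in $L^1(0,T)$, and $\wh z(\cdot,\xi)$ is continuous on $[0,T]$ by narrow continuity. Thus $\wh z(\cdot,\xi)$ is an absolutely continuous scalar function, with $\wh z(0,\xi)=0$. For a.e.\ $t$ we have
\begin{align*}
\frac d{dt}\big(e^{-\lambda t}|\wh z|^2\big)
&\le e^{-\lambda t}\Big(-\lambda|\wh z|^2+2|\xi|\,|\wh g|\,|\wh z|-2|\xi|^2\re(\wh w\,\overline{\wh z})\Big)\\
&\le|\xi|^2e^{-\lambda t}\Big(\lambda^{-1}|\wh g|^2-2\re(\wh w\,\overline{\wh z})\Big),
\end{align*}
because $2pq\le\lambda p^2+\lambda^{-1}q^2$. The integral of the left-hand side over $(0,T)$ equals $e^{-\lambda T}|\wh z(T,\xi)|^2\ge0$. Therefore
\[
\int_0^Te^{-\lambda t}\Big(|\wh g(t,\xi)|^2-2\lambda\re\big(\wh w(t,\xi)\overline{\wh z(t,\xi)}\big)\Big)dt\ge0,\quad\forall\xi\ne0.
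\]
By Plancherel's identity, $\wh z,\wh w,\wh g$ are square integrable in $(t,\xi)$. So we may integrate the last inequality in $\xi$ and interchange the integrals. By Plancherel's identity again, the result is \eqref{key}. This proves the claim and the theorem.\hfill$\Box$

\begin{remark}
The claim also covers degenerate diffusions. In place of (i), assume only that $\beta$ is nondecreasing and locally Lipschitz and that, for every $M>0$, there is $K_M$ such that
\begin{equation}\label{deg}
|b^*(x,r_1)-b^*(x,r_2)|^2\le K_M(\beta(r_1)-\beta(r_2))(r_1-r_2)
\end{equation}
for $x\in\Rd$ and $|r_1|,|r_2|\le M$. Then $w^2\le Lwz$ and $|g|^2\le K_Mwz$, and \eqref{key} with $2\lambda>K_M$ gives $wz=0$ a.e. Hence $w=0$ and $g=0$, and so $z=0$ by \eqref{ode}. For such $\beta$, \eqref{deg} follows from the condition $|b^*(x,r_1)-b^*(x,r_2)|\le\alpha_M|\beta(r_1)-\beta(r_2)|$, of the type imposed in \cite{BLR,BR23}.
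\end{remark}

\section{The linearized equation}

Set $\Phi(r)=\beta(r)/r$ for $r\ne0$ and $\Phi(0)=\beta'(0)$. By (i), $\Phi$ is continuous and $\Phi\ge\gamma_0$. Freezing the coefficients of \eqref{FP} at a given $u\in L^\infty(Q)$ leads to
\begin{equation}\label{lin}
v_t-\Delta(\Phi(u)v)+\Div(b(x,u)v)=0\ \text{ in }\mathcal D'(Q),\qquad v(0)=v_0.
\end{equation}
Solutions are again required to be narrowly continuous. The next statement contains Theorem 3.1 of \cite{BR}.

\begin{theorem}\label{tlin}
Assume {\rm(i)--(ii)}. Two distributional solutions $v_1,v_2\in L^1(Q)\cap L^2(Q)$ to \eqref{lin} coincide for all $t\in[0,T]$.
\end{theorem}

\noindent{\bf Proof.} Since $\Phi(u)$ and $b$ are bounded, $z=v_1-v_2$, $w=\Phi(u)z$ and $g=b(x,u)z$ satisfy \eqref{diff} and \eqref{point}. Claim \ref{claim} gives \eqref{end}, and so $z=0$.\hfill$\Box$

\section{Uniqueness in law for the McKean--Vlasov SDE}

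For completeness, we also derive the probabilistic consequence, Theorem 4.1 of \cite{BR}. It concerns the equation
\begin{equation}\label{sde}
dX(t)=b\big(X(t),u(t,X(t))\big)dt+\sqrt{2\Phi(u(t,X(t)))}\,dW(t),\quad0\le t\le T.
\end{equation}
Here $W$ is a $d$-dimensional $(\mathcal F_t)$-Brownian motion, $X$ is continuous and adapted, and $u$ is a Borel function such that $X(t)$ has law $u(t,x)dx$ for every $t$, with $u(0)=u_0\in L^1\cap L^\infty$. (In \cite{BR} the noise has the factor $1/\sqrt2$ instead of $\sqrt2$. This amounts to replacing $\beta$ by $\beta/4$, which also satisfies (i).)

\begin{theorem}
Assume {\rm(i)--(ii)}. Let $X,\wt X$ be weak solutions to \eqref{sde} whose densities $u,\wt u$ belong to $L^\infty(Q)$. Then $X$ and $\wt X$ induce the same law on $C([0,T];\Rd)$.
\end{theorem}

\noindent{\bf Proof.} We use the classical passage from marginals to path laws \cite[Section 6.2]{SV}, in the restricted form of \cite[Lemma 2.12]{Tr}, and give the details.

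Let $s\in[0,T)$ and let $F$ be $\mathcal F_s$-measurable with $0\le F\le1$. For $t\in[s,T]$, the measure $A\mapsto\mathbb E[F\,\mathbf 1_A(X(t))]$ has a density $v(t)$ with $0\le v(t)\le u(t)$. By Lebesgue differentiation, $v$ can be chosen jointly measurable. It is bounded and integrable on $(s,T)\times\Rd$, and narrowly continuous because $X$ has continuous paths. For $\varphi\in C_0^\infty((s,T)\times\Rd)$, apply It\^o's formula to $\varphi(t,X(t))$ on $[s,T]$, multiply by $F$ and take expectations. The stochastic integral has an essentially bounded integrand and contributes zero. Hence $v$ solves the equation in \eqref{lin} on $(s,T)\times\Rd$. The same construction applies to $\wt X$.

For $s=0$ and $F=1$, this shows that $u$ and $\wt u$ solve \eqref{FP}. By Theorem~\ref{main}, $u(t)=\wt u(t)$ for all $t$. So the one-dimensional marginals agree, and both processes lead to the same linearized equation.

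Suppose now that $(X(t_1),\dots,X(t_n))$ and $(\wt X(t_1),\dots,\wt X(t_n))$ have the same law, where $0\le t_1<\dots<t_n<T$. Take $s=t_n$ and
\[
F=f(X(t_1),\dots,X(t_n)),\qquad\wt F=f(\wt X(t_1),\dots,\wt X(t_n)),
\]
with $f$ Borel and $0\le f\le1$. The corresponding densities $v,\wt v$ agree at time $s$. By Theorem \ref{tlin}, applied on $[s,T]$, they agree at each $t_{n+1}\in(s,T]$. As $f$ is arbitrary, the joint laws at the times $t_1,\dots,t_{n+1}$ coincide. By induction, all finite-dimensional distributions of $X$ and $\wt X$ are equal.\hfill$\Box$

\begin{thebibliography}{9}

\bibitem{BMM} Bansaye, V., Moussa, A., Mu\~noz-Hern\'andez, F., Stability of a cross-diffusion system and approximation by repulsive random walks: a duality approach, arXiv:2109.07146.

\bibitem{BLR} Barbu, V., Li, Y., R\"ockner, M., Uniqueness for nonlinear Fokker--Planck equations with general diffusion terms and their associated nonlinear Markov processes, arXiv:2607.15903.

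\bibitem{BR20} Barbu, V., R\"ockner, M., From nonlinear Fokker--Planck equations to solutions of distribution dependent SDE, {\it Ann. Probab.}, 48 (2020), 1902--1920.

\bibitem{BR} Barbu, V., R\"ockner, M., Uniqueness for nonlinear Fokker--Planck equations and weak uniqueness for McKean--Vlasov SDEs, arXiv:1909.04464.

\bibitem{BR23} Barbu, V., R\"ockner, M., Uniqueness for nonlinear Fokker--Planck equations and for McKean--Vlasov SDEs: the degenerate case, {\it J. Funct. Anal.}, 285 (4) (2023), 109980.

\bibitem{BeR} Belaribi, N., Russo, F., Uniqueness for Fokker--Planck equations with measurable coefficients and applications to the fast diffusion equation, {\it Electron. J. Probab.}, 17 (2012); arXiv:1111.6458.

\bibitem{BC} Brezis, H., Crandall, M.G., Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$, {\it J. Math. Pures Appl.}, 58 (1979), 153--163.

\bibitem{SV} Stroock, D.W., Varadhan, S.R.S., {\it Multidimensional Diffusion Processes}, Springer, 1979.

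\bibitem{Tr} Trevisan, D., Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, {\it Electron. J. Probab.}, 21 (2016), paper no.~22.

\end{thebibliography}
\end{document}
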